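\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\nim}{\mathrm{nim}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\east}{\mathsf{e}}
\newcommand{\north}{\mathsf{n}}

\title{The Keevash--Sudakov problem is undecidable,\\ even when the Tur\'an number is known}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nim(n;H_1,\dots,H_k)$ be the largest number of edges in a $k$-edge-colouring of $K_n$ that lie in no colour-$i$ copy of $H_i$ for any $i$. Keevash and Sudakov asked whether $\nim(n;H,H)=\ex(n,H)$ for all large $n$. This is known to hold for some graphs $H$ and to fail for others. We prove that no algorithm can tell the two kinds apart. This remains true for a class of $3$-chromatic graphs that all have the same Tur\'an number, $\lfloor n^2/4\rfloor+3n+1$, for large $n$.

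For cliques we obtain positive results with any number of colours. We determine the function $\nim(n;K_{a_1},\dots,K_{a_k})$ up to an additive constant, in terms of two finite Ramsey-type parameters, without assuming the conjecture of Liu, Pikhurko and Sharifzadeh. We also prove that conjecture, and hence obtain the exact value, whenever $3\le a_1\le\dots\le a_k$ and $a_2>k(a_1-1)$.
\end{abstract}

\section{Introduction}

By Ramsey's theorem, a large edge-coloured complete graph contains monochromatic copies of any fixed graph $H$. These copies need not cover all the edges. For instance, one colour class can be an $H$-free graph on $n$ vertices with the largest possible number of edges, the \emph{Tur\'an number} $\ex(n,H)$. This paper is about how many edges can stay uncovered, and how far the Tur\'an number determines the answer.

Fix graphs $H_1,\dots,H_k$ and colour the edges of $K_n$ with colours from $[k]:=\{1,\dots,k\}$. An edge of colour $i$ is a \emph{NIM-edge} if it belongs to no colour-$i$ copy of $H_i$. These edges form the \emph{NIM-graph}. We write $\nim(n;H_1,\dots,H_k)$ for the maximum number of NIM-edges, and $\nim_k(n;H)$ when all the $H_i$ equal $H$. The example above gives $\nim_2(n;H)\ge\ex(n,H)$. Erd\H os, Rousseau and Schelp (see~\cite{Erdos}) showed that the triangle satisfies
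\begin{equation}\label{eq:KS}
\nim_2(n;H)=\ex(n,H)\quad\text{for all sufficiently large }n.
\end{equation}

Keevash and Sudakov~\cite{KS} proved~\eqref{eq:KS} for $C_4$ and for all non-bipartite graphs whose chromatic number can be lowered by deleting an edge. They asked whether it always holds. Further bipartite cases were proved by Ma~\cite{Ma}, by Liu, Pikhurko and Sharifzadeh~\cite{LPS}, and by Zhu, Gy\H ori, He, Lv, Salia, Tompkins and Varga~\cite{Zhu}. On the other hand, Yuan~\cite{Yuan} found non-bipartite counterexamples, and some forests are shown to be counterexamples in~\cite{Zhu}. This leaves the problem of describing the graphs that satisfy~\eqref{eq:KS}.

\subsection{Two colours}

Our main result shows that there is no effective description. A \emph{tile set} is a finite set $\cT$ with two binary relations, which say which tiles may stand immediately east and immediately north of a given tile. It is \emph{periodic} if some torus $\Z_p\times\Z_p$ can be tiled according to these rules. Gurevich and Koryakov~\cite{GK} proved that periodicity is undecidable.

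\begin{theorem}\label{thm-main}
There is an algorithm which, given a tile set $\cT$, outputs a connected $3$-chromatic graph $H$ such that, for all sufficiently large $n$,
$$
\ex(n,H)=\left\lfloor\frac{n^2}4\right\rfloor+3n+1
\qquad\text{and}\qquad
\nim_2(n;H)=\begin{cases}\ex(n,H)+1,&\text{if $\cT$ is periodic},\\ \ex(n,H),&\text{otherwise}.\end{cases}
$$
Moreover, $H$ can be made bipartite by deleting one vertex.
\end{theorem}

The periodic tile sets are recursively enumerable, so by~\cite{GK} the non-periodic ones are not. This gives the following consequence.

\begin{corollary}
It is undecidable whether a given graph satisfies~\eqref{eq:KS}. In fact, the set of graphs satisfying~\eqref{eq:KS} is not recursively enumerable.\qed
\end{corollary}

Thus no algorithmically checkable sufficient condition for~\eqref{eq:KS} is also necessary. The obstruction appears as soon as the critical edge in the theorem of Keevash and Sudakov is replaced by a critical vertex. It is not inherited from the Tur\'an problem, since for large $n$ the Tur\'an number in Theorem~\ref{thm-main} does not depend on $\cT$.

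Undecidability is known for homomorphism density inequalities (Hatami and Norine~\cite{HN}) and for hypergraph Tur\'an densities (Li and Liu~\cite{LL}). Closer to our proof is the work of Bulitko and of Cs\'oka on graphs with prescribed neighbourhoods (see~\cite{Csoka}). The idea of enforcing a tiling by local conditions on a bounded-degree graph goes back to that work.

\subsection{Cliques}

Throughout, when we discuss cliques, $k\ge2$ and $3\le a_1\le\dots\le a_k$. Let $t(n,r)$ be the size of the balanced complete $r$-partite graph on $n$ vertices, and let $R(\cdot)$ denote the classical Ramsey number. The following notions are from~\cite{LPS}.

\begin{definition}
A $k$-colouring $\xi$ of the points and pairs of a finite set is \emph{feasible} if there is no colour-$c$ copy of $K_{a_c}$ for any $c\in[k]$, and no pair has the colour of one of its points. Let $r^*$ be the largest size of a set with a feasible colouring. The tuple $(K_{a_1},\dots,K_{a_k})$ is \emph{nice} if every feasible colouring of $r^*$ points gives all points the same colour.
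\end{definition}

Liu, Pikhurko and Sharifzadeh proved that $\nim(n;K_{a_1},\dots,K_{a_k})=t(n,r^*)+o(n^2)$. They showed that the error term vanishes for nice tuples and large $n$, and made the following conjecture.

\begin{conj}[{\cite[Conjecture 1.4]{LPS}}]\label{conj}
Every tuple of cliques is nice, and so $r^*=R(a_2,\dots,a_k)-1$.
\end{conj}

The cases settled in~\cite{LPS} are $k\le3$ and four triangles. We prove the conjecture for every $k$, provided that the smallest clique is small enough compared with the others.

\begin{theorem}\label{thm-nice}
Let $b_i:=\lfloor (a_i-1)/(a_1-1)\rfloor$ and suppose that $\sum_{i=2}^k1/b_i<1$; this holds, for example, if $a_2>k(a_1-1)$. Then $(K_{a_1},\dots,K_{a_k})$ is nice and, for all sufficiently large $n$,
$$\nim(n;K_{a_1},\dots,K_{a_k})=t\big(n,R(a_2,\dots,a_k)-1\big).$$
\end{theorem}

We do not settle Conjecture~\ref{conj} in full. In Section~\ref{sec-concluding} we show that it is false if Chung's bound $R(3,3,3,3)\ge51$ is tight. It is therefore desirable to have a result that does not depend on it. This needs one more parameter.

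\begin{definition}\label{def-s}
Let $s^*$ be the largest $s$ such that some feasible colouring $\xi$ of $[r^*]$ extends to all pairs of a set $[r^*]\cup S$, where $S$ consists of $s$ new points, so that
\begin{enumerate}[(i)]
\item no pair $iv$ with $i\in[r^*]$ and $v\in S$ has colour $\xi(i)$;
\item for each $c\in[k]$, no colour-$c$ copy of $K_{a_c}$ meets $[r^*]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-cliques}
For every tuple of cliques, $s^*$ is finite and
$$\nim(n;K_{a_1},\dots,K_{a_k})=t(n,r^*)+\frac{s^*}{r^*}\,n+O(1).$$
\end{theorem}

The proof does not use the Regularity Lemma.

\medskip\noindent\textbf{Organisation of the paper.} Section~\ref{sec-prelim} collects the tools we need. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}, and Theorems~\ref{thm-nice} and~\ref{thm-cliques} in Section~\ref{sec-cliques}. Section~\ref{sec-concluding} contains some remarks and open problems.

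\section{Preliminaries}\label{sec-prelim}

Subgraphs need not be induced. The \emph{join} of two graphs is their disjoint union together with all edges between them. We write $\alpha\gg\beta$ to mean that $\beta>0$ is sufficiently small in terms of $\alpha$.

Two simple facts will be used repeatedly. First, a NIM-edge remains a NIM-edge when other vertices are deleted. Second, a NIM-edge of colour $c$ lies in no colour-$c$ clique on $v(H_c)$ or more vertices.

Besides the theorems of Ramsey and of K\H ov\'ari, S\'os and Tur\'an, we use the following results. In the first, the statement on $H$-free graphs is the Erd\H os--Simonovits Stability Theorem~\cite{Sim}, and the statement on NIM-graphs is a case of~\cite[Theorem 1.6]{LPS}.

\begin{theorem}\label{thm-stab}
Let $\chi(H)=3$ and $\ep>0$. There is $\delta>0$ such that the following holds for large $n$. Let $G$ be an $n$-vertex graph with at least $(1/4-\delta)n^2$ edges which is either $H$-free or the NIM-graph of a $2$-edge-colouring with respect to $(H,H)$. Then $G$ can be turned into a balanced complete bipartite graph by changing at most $\ep n^2$ pairs.
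\end{theorem}

\begin{theorem}[Andr\'asfai, Erd\H os and S\'os~\cite{AES}]\label{thm-AES}
For $r\ge2$, every $K_{r+1}$-free graph of order $m$ with minimum degree greater than $\frac{3r-4}{3r-1}m$ is $r$-partite.
\end{theorem}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

In an extremal colouring for our graph $H$, the red graph will be an almost complete bipartite graph with a sparse graph inside each part. A part of size $m$ can hold $3m+1$ red edges, but only by using a component of a special form. If both parts do so, then some pair between them has to be blue. A single blue pair is a NIM-edge, whereas two or more are not. We arrange that a single blue pair suffices only if the special components encode a tiling of a torus.

\subsection{The graphs inside the parts}

Call a connected bipartite graph \emph{tight} if its two classes, whose elements we call \emph{points} and \emph{blocks}, have the following degrees. Every block has degree $4$. One point, the \emph{apex}, has degree $16$, and all other points have degree $12$.

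Let $\cF$ consist of five bipartite graphs: $C_4$; the star $K_{1,17}$; the double star whose two adjacent centres have degrees $7$ and $5$; two disjoint copies of $K_{1,13}$; and two copies of $K_{1,13}$ glued at one leaf.

\begin{lemma}\label{lem-sparse}
An $\cF$-free graph of order $m$ has at most $3m+1$ edges. If equality holds, then it has a tight component.
\end{lemma}

\begin{proof}
Let $uv$ be an edge with $d(u)\ge d(v)$. As there is no $C_4$, the ends have at most one common neighbour. So if $d(u)\ge7$, $d(v)\ge5$ and $d(u)+d(v)\ge13$, then we find the forbidden double star. Hence
\begin{equation}\label{eq:deg}
d(u)\le6,\quad\text{or}\quad d(v)\le4,\quad\text{or}\quad (d(u),d(v))=(7,5).
\end{equation}
Two vertices of degree at least $13$ would therefore be non-adjacent, and would give one of the last two members of $\cF$. So there is at most one such vertex, and its degree is at most $16$.

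Put $d'(v):=\min\{d(v),12\}$. Then
$$\sum_{uv\in E}\left(\frac1{d'(u)}+\frac1{d'(v)}\right)=\sum_{v:\,d(v)>0}\frac{d(v)}{d'(v)}\le m+\frac13 .$$
By~\eqref{eq:deg}, each term on the left is at least $1/3$, with equality only if the two values of $d'$ are $6,6$ or $12,4$. This gives the bound. If it is attained, then some vertex has degree $16$ and every term equals $1/3$. The component of that vertex is then tight.
\end{proof}

\begin{lemma}\label{lem-filler}
For every sufficiently large $m$ there is a $6$-regular $C_4$-free graph of order $m$.
\end{lemma}

\begin{proof}
The incidence graph of the projective plane of order $5$ is an example with $62$ vertices. Take three copies of it, delete one edge from each, and join a new vertex to the six ends. This gives an example with $187$ vertices. Since $62$ and $187$ are coprime, disjoint unions give all large orders.
\end{proof}

We call these graphs \emph{fillers}. Note that the disjoint union of a $C_4$-free tight graph and a filler is $\cF$-free, and has $3m+1$ edges if its order is $m$.

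\begin{lemma}\label{lem-encode}
Given a tile set $\cT$, one can compute a finite family $\cG$ of connected bipartite graphs, each with a root of degree at least $12$, such that
\begin{enumerate}[(i)]
\item if $\cT$ is periodic, then some $C_4$-free tight graph is $\cG$-free;
\item if some tight graph is $\cG$-free, then $\cT$ is periodic.
\end{enumerate}
\end{lemma}

The vertices in the class of the root will be called points, and the others blocks. As the root has degree at least $12$, every embedding into a tight graph sends points to points and blocks to blocks.

\begin{proof}
Number the tiles $1,\dots,|\cT|$. Put $N_\tau:=10^6+\tau$ for each tile $\tau$, and $D:=4\max_\tau N_\tau$.

Consider any bipartite graph on points and blocks. Call an edge \emph{short} if it lies on a $6$-cycle. A \emph{cell of type $\tau$} is a component of order $4N_\tau$ of the graph of short edges. For a cell $C$, write $\east(C)=C'$ if $C'$ is the unique cell other than $C$ for which exactly one edge joins a point of $C$ to a block of $C'$. Define $\north(C)$ in the same way, with exactly two edges. Call a point \emph{correct} if it lies in a cell $C$ such that
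\begin{itemize}
\item $\east(C)$, $\north(C)$, $\east(\north(C))$ and $\north(\east(C))$ are defined, and the last two are equal;
\item the types of $\east(C)$ and $\north(C)$ may stand east and north, respectively, of the type of $C$.
\end{itemize}
Cells have at most $D$ vertices. So the correctness of a point depends only on the ball of radius $\rho:=4D$ around it.

Call a connected bipartite graph rooted at a point $x$ \emph{full} if all its vertices are within distance $2\rho$ of $x$, and every vertex at distance less than $2\rho$ is either a block of degree $4$ or a point of degree $12$ or $16$. A full graph has at most $17^{2\rho}$ vertices. Let $\cG$ be the family of full graphs whose root is not correct. It is finite and computable.

\medskip\noindent\textbf{Proof of (ii).} In a tight graph, the ball of radius $2\rho$ around a point is full. So in a $\cG$-free tight graph every point is correct. Then $\east$ and $\north$ are commuting maps on the finite non-empty set of cells. Choose $p\ge1$ such that $\east^p$ and $\north^p$ are idempotent, and take a cell $C$ in the image of $\east^p\north^p$. Both $\east^p$ and $\north^p$ fix $C$. Placing the type of $\east^i\north^j(C)$ at $(i,j)$ therefore tiles $\Z_p\times\Z_p$.

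\medskip\noindent\textbf{Proof of (i).} Partition $\{1,2,4,\dots,2^{11}\}$ into $4$-sets $P_1,P_2,P_3$ with $1,2\in P_1$. For $N\ge10^6$, let $Y(N)$ have point set $\Z_N$ and block set $\Z_N\times[3]$, where $(x,i)$ is adjacent to $x+a$ for all $a\in P_i$. Points have degree $12$ and blocks have degree $4$. The non-zero differences of powers of two are distinct, so there is no $C_4$.

For distinct $a,b,c\in P_i$, the edge between $(x,i)$ and $x+a$ lies on the $6$-cycle
$$x+a,\quad (x,i),\quad x+b,\quad (x+b-c,i),\quad x+a+b-c,\quad (x+a-c,i).$$
Exchanging $b$ and $c$ gives a second $6$-cycle which shares only this edge with the first.

Let $z$ be the point $0$. For $j\in[7]$, let $q_j$ be the block $(10^5j,3)$ and let $p_j$ be one of its neighbours. The eight sets $\{z\},\{p_1,q_1\},\dots,\{p_7,q_7\}$ are pairwise at distance greater than $10$.

Take a tiling of $\Z_p\times\Z_p$; by repeating it, we may assume that $p\ge2$. For each position $s$ take a copy $Y_s$ of $Y(N_\tau)$, where $\tau$ is the tile at $s$. Change the disjoint union of these copies as follows.
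\begin{itemize}
\item In every copy, delete the edges $p_1q_1$, $p_2q_2$ and $p_3q_3$. Join $p_1$ in $Y_s$ to $q_1$ in $Y_{s+(1,0)}$. For $j=2,3$, join $p_j$ in $Y_s$ to $q_j$ in $Y_{s+(0,1)}$.
\item In $Y_{(0,0)}$ only, also delete $p_jq_j$ for $4\le j\le7$. Join $z$ to $q_4,\dots,q_7$, and add a new block adjacent to $p_4,\dots,p_7$.
\end{itemize}
Call the result $\Gamma$, and call its edges \emph{old} or \emph{new} in the obvious way. From now on $z$ denotes the point $0$ of $Y_{(0,0)}$.

Consecutive points of $\Z_N$ have a common neighbour of the form $(x,1)$. So the old edges of each $Y_s$ form a connected spanning subgraph of it, and for $s=(0,0)$ this subgraph stays connected when $z$ is deleted. It follows that $\Gamma$ is tight, with apex $z$.

We claim that no new edge is on a cycle of length at most $6$. Each new edge has an end of the form $p_j$ or $q_j$, and this end meets no other new edge. An old path from it to a different end of a new edge has length greater than $10$, unless it joins $p_j$ and $q_j$ of the same copy, in which case it has length at least $5$. So the cycle would consist of such a path and a new edge joining $p_j$ and $q_j$ of the same copy. There is no such edge, and the claim follows. In particular, $\Gamma$ is $C_4$-free.

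Every old edge is short, since the deleted edges are far apart and so destroy at most one of its two $6$-cycles. Hence the cells of $\Gamma$ correspond exactly to the copies $Y_s$, and $\east$ and $\north$ act as the two unit shifts. Thus every point of $\Gamma$ is correct.

Finally, let $F\subseteq\Gamma$ be a full graph with root $x$, and measure distances from $x$ in $F$. By comparing degrees, every vertex other than $z$ at distance less than $2\rho$ has all its $\Gamma$-edges in $F$. Suppose that $z$ is at distance at most $\rho$. All neighbours of $z$ lie in its cell $C$, one of them is at distance at most $\rho+1$, and $C-z$ is connected. Following paths in $C-z$, we see that all its vertices lie in $F$ at distance at most $\rho+D<2\rho$. Hence all $\Gamma$-edges at $z$ are in $F$ too. In every case, $F$ and $\Gamma$ have the same ball of radius $\rho$ around $x$. So $x$ is correct in $F$, and $F\notin\cG$.
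\end{proof}

\subsection{The graph $H$}

Fix $\cT$, and let $\cG$ be given by Lemma~\ref{lem-encode}. A \emph{link} is an ordered pair of bipartite graphs, each with a \emph{left} and a \emph{right} class. We use the following links:
\begin{enumerate}[(L1)]
\item $(F,\emptyset)$ for each $F\in\cF$, with any bipartition of $F$, where $\emptyset$ has no vertices;
\item $(K_{1,16},K_{1,16})$, with both centres on the left;
\item $(F,K_{1,16})$ for each $F\in\cG$, with the blocks of $F$ and the centre of the star on the left.
\end{enumerate}
List them as $(F_i,F_i')$, $i\in\Z_\ell$, repeating one if necessary so that $\ell$ is odd.

Take disjoint sets $A_i,B_i$, $i\in\Z_\ell$, each of size at least $33$ and large enough for what follows. Join $A_i$ completely to $B_i$. Add a copy of $F_i$ with left class in $A_i$ and right class in $A_{i+1}$. Add a copy of $F_i'$ with left class in $B_i$ and right class in $B_{i+1}$. Choose all these copies vertex-disjoint. Finally, join two vertices of $A_1$ by a path with three new interior vertices, which we call the \emph{ear}. This defines $H$. Put $h:=v(H)$.

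\begin{lemma}\label{lem-H}
The graph $H$ has the following properties.
\begin{enumerate}[(i)]
\item For each $i$, deleting the edges of $F_i$ and $F_i'$ leaves a bipartite graph with $A_i\cup A_{i+1}$ in one class and $B_i\cup B_{i+1}$ in the other.
\item If $V(H)$ is partitioned into two sets, each inducing maximum degree at most $16$, then for some $i$ one set contains $F_i$ and the other contains $F_i'$.
\item $H$ is connected, every edge lies on a cycle, $\chi(H)=3$, and $H-v$ is bipartite for some vertex~$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $A_{i+1},A_{i+2},\dots,A_{i+\ell}=A_i$ into the two classes alternately, and put each $B_j$ opposite $A_j$. As $\ell$ is odd, $A_i$ and $A_{i+1}$ are in the same class. The ear has even length, so the bipartition extends to it.

For (ii), fix $j$. One of the two sets contains at least $17$ vertices of $A_j$, and hence no vertex of $B_j$. The other set then contains $B_j$, and hence no vertex of $A_j$. So $A_j$ and $B_j$ lie entirely in different sets. As $\ell$ is odd, some $A_i$ and $A_{i+1}$ lie in the same set, which proves (ii).

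The first two assertions of (iii) hold because the complete bipartite graphs on $A_j\cup B_j$ are linked cyclically. By (ii), $H$ is not bipartite. By (i), deleting the centre of the star in the link $(K_{1,17},\emptyset)$ leaves a bipartite graph.
\end{proof}

Put $g(n):=\lfloor n^2/4\rfloor+3n$.

\begin{lemma}\label{lem-lower}
For large $n$ we have $\ex(n,H)\ge g(n)+1$. If $\cT$ is periodic, then $\nim_2(n;H)\ge g(n)+2$ for large $n$.
\end{lemma}

\begin{proof}
A $C_4$-free tight graph exists, by Lemma~\ref{lem-encode}(i) applied to any periodic tile set. Add a filler to it to obtain a graph of order $\lceil n/2\rceil$, and take the join with a filler of order $\lfloor n/2\rfloor$. The result has $g(n)+1$ edges. If it contained $H$, then by Lemma~\ref{lem-H}(ii) one side would contain some $F_i$ and the other $F_i'$. This is impossible for (L1), as both sides are $\cF$-free. It is impossible for (L2) and (L3), as the second side has no vertex of degree $12$ or more.

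Now let $\cT$ be periodic, and take the tight graph from Lemma~\ref{lem-encode}(i). Add fillers to two copies of it to obtain graphs of orders $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, with apexes $z_1$ and $z_2$. Both are $\cF$-free and $\cG$-free. Colour all edges of their join red, except for $z_1z_2$, and colour all other pairs blue.

By Lemma~\ref{lem-H}(ii), a red copy of $H$ would place the two stars of (L2) on different sides. Their centres would be $z_1$ and $z_2$, but the centres are adjacent in $H$. So all $g(n)+1$ red edges are NIM-edges. The edge $z_1z_2$ lies on no blue cycle, so it is a NIM-edge by Lemma~\ref{lem-H}(iii).
\end{proof}

\subsection{The upper bounds}

\begin{lemma}\label{lem-structure}
Let $n$ be large, and let a $2$-edge-colouring of $K_n$ have a NIM-graph of minimum degree at least $\lfloor n/2\rfloor$. Then the colours can be named red and blue, and the vertices partitioned into sets $V_1,V_2$ of size at least $n/3$, so that every vertex is joined by red NIM-edges to all but at most $n/(4h)$ vertices of the other set.
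\end{lemma}

\begin{proof}
Put $\eta:=1/(4h)$ and choose $\eta\gg\beta\gg\gamma\gg\ep\gg1/n$. By Theorem~\ref{thm-stab}, there is a balanced partition $W_1\cup W_2$ with at most $\ep n^2$ cross pairs that are not NIM-edges. Call a vertex \emph{typical} if it lies in at most $\sqrt\ep\,n$ of these pairs. All but at most $2\sqrt\ep\,n$ vertices are typical. By Ramsey's theorem, the typical vertices of $W_1$ contain a monochromatic $h$-clique $U$. Name its colour blue.

We claim that every $S\subseteq W_2$ with $|S|\ge\gamma n$ contains a blue $h$-clique. At least $\gamma n/2$ vertices of $S$ are joined to all of $U$ by NIM-edges. Each of them sends a red edge to $U$, as otherwise these NIM-edges lie in a blue $K_{h+1}$. So some $u\in U$ sends red NIM-edges to at least $\gamma n/(2h)$ vertices of $S$. These vertices contain no red $h$-clique, so they contain a blue one, as claimed.

In particular, the typical vertices of $W_2$ contain a blue $h$-clique. The same argument then proves the claim for subsets of $W_1$. Consequently, every vertex meets fewer than $2\gamma n$ blue NIM-edges.

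The graph $G$ of red NIM-edges is thus $H$-free with minimum degree at least $(1/2-3\gamma)n$. Let $V_1\cup V_2$ be a maximum cut of $G$. By Theorem~\ref{thm-stab}, both parts have size $(1/2\pm\beta)n$ and at most $\beta n^2$ cross pairs are missing from $G$.

Suppose that a vertex has at least $\eta n/2$ $G$-neighbours in its own part. By maximality it has at least as many in the other part. Most pairs between these two neighbourhoods are edges of $G$, so they span a $K_{h,h}$. Then $G$ contains $K_{1,h,h}$, which contains $H$ by Lemma~\ref{lem-H}(iii), a contradiction. So every vertex has at least $(1/2-3\gamma-\eta/2)n$ neighbours in the other part, and misses at most $\eta n$ of its vertices.
\end{proof}

\begin{lemma}\label{lem-upper}
For large $n$, every $2$-edge-colouring of $K_n$ has at most $g(n)+2$ NIM-edges. If equality holds, then there are NIM-edges of both colours and $\cT$ is periodic.
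\end{lemma}

\begin{proof}
Suppose first that the NIM-graph has minimum degree at least $\lfloor n/2\rfloor$, and apply Lemma~\ref{lem-structure}.

\begin{claim}\label{cl-link}
Suppose that one part contains a red copy of $F_i$ and the other contains a red copy of $F_i'$. Then some pair between their left classes, or some pair between their right classes, is blue.
\end{claim}

\begin{proof}[Proof of Claim.]
These pairs are exactly the edges of $H$ between $F_i$ and $F_i'$. Suppose that they are all red. Embed the remaining vertices of $H$ one at a time, in the parts prescribed by Lemma~\ref{lem-H}(i). All neighbours of such a vertex belong to the opposite class. So at least $n/3-h\cdot n/(4h)-h>0$ unused vertices are joined by red NIM-edges to all its embedded neighbours. We obtain a red copy of $H$ containing a NIM-edge, a contradiction.
\end{proof}

By Claim~\ref{cl-link} for (L1), the red graph inside each part is $\cF$-free. In particular, it has maximum degree at most $16$. So blue copies of subgraphs of $H$ can be built greedily inside a part, starting from any blue edge or from any prescribed images of two non-adjacent vertices. Hence no blue edge inside a part is a NIM-edge. By Lemma~\ref{lem-sparse}, the number of NIM-edges is at most
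$$|V_1||V_2|+(3|V_1|+1)+(3|V_2|+1)\le g(n)+2.$$
Suppose that equality holds. Then every cross pair is a NIM-edge, and for $j=1,2$ the red graph on $V_j$ has a tight component $\Gamma_j$, with apex $z_j$.

\begin{claim}\label{cl-one}
At most one cross pair is blue.
\end{claim}

\begin{proof}[Proof of Claim.]
Suppose that $uv$ and $uv'$ are distinct blue cross pairs. Map the three interior vertices of the ear to $v,u,v'$, in this order, and embed the rest of $H$ greedily in the part containing $v$ and $v'$.

Suppose instead that $uv$ and $u'v'$ are disjoint blue cross pairs with $u,u'\in V_1$. Choose a common blue neighbour $w\in V_1$ of $u$ and $u'$. Map the whole ear to $v,u,w,u',v'$, and embed the rest of $H$ greedily in $V_2$.

In both cases a cross pair lies in a blue copy of $H$, a contradiction.
\end{proof}

Apply Claim~\ref{cl-link} for (L2) to the stars at $z_1$ and $z_2$. It gives a blue cross pair, which is a NIM-edge and is unique by Claim~\ref{cl-one}. This pair joins either the two apexes, or a block of $\Gamma_1$ to a block of $\G_2$, where we write $\G_2:=\Gamma_2$.

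Suppose that $\Gamma_1$ contains some $F\in\cG$. Apply Claim~\ref{cl-link} for (L3) to $F$ and the star at $z_2$. It gives a blue cross pair which joins either a block of $\Gamma_1$ to $z_2$, or a point of $\Gamma_1$ to a block of $\Gamma_2$. This is a second blue cross pair, contrary to Claim~\ref{cl-one}. So $\Gamma_1$ is $\cG$-free, and $\cT$ is periodic by Lemma~\ref{lem-encode}(ii).

This proves the lemma, for $n\ge n_0$ say, under the minimum degree assumption. Now take any colouring of $K_n$ with at least $g(n)+2$ NIM-edges, where $n$ is much larger than $n_0$. As long as the current colouring, on $m$ vertices, has a vertex meeting fewer than $\lfloor m/2\rfloor$ NIM-edges, delete that vertex. Since $g(m)-g(m-1)=\lfloor m/2\rfloor+3$, the colouring on $m$ vertices has at least $g(m)+2+(n-m)$ NIM-edges. This cannot exceed $\binom m2$, so the process stops at some $m\ge n_0$. The case already proved forces $m=n$, so the minimum degree assumption held from the start.
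\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The graph $H$ is computable from $\cT$, and Lemma~\ref{lem-H}(iii) gives its stated structural properties. Let $n$ be large. If an $H$-free graph had at least $g(n)+2$ edges, then colouring it red and its complement blue would give that many NIM-edges of one colour. This contradicts Lemma~\ref{lem-upper}. So $\ex(n,H)=g(n)+1$ by Lemma~\ref{lem-lower}. The same two lemmas and the inequality $\nim_2(n;H)\ge\ex(n,H)$ now give the value of $\nim_2(n;H)$ in both cases.
\end{proof}

\section{Proofs of Theorems~\ref{thm-nice} and~\ref{thm-cliques}}\label{sec-cliques}

\begin{proof}[Proof of Theorem~\ref{thm-nice}]
Put $r:=R(a_2,\dots,a_k)-1$. Giving all points colour $1$ shows that $r^*\ge r$. Take any feasible colouring of $r^*$ points, and let $V_i$ be the set of points of colour $i$.

Fix $i\ge2$. Keep $V_1$, replace each point of $V_i$ by $b_i$ clones, and discard all other points. Two clones of the same point are joined in colour $i$. Every other pair inherits its colour, except that colour $1$ is changed to $i$.

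By feasibility, no pair meeting $V_1$ had colour $1$ and no pair meeting $V_i$ had colour $i$. So a colour-$i$ clique in the new colouring either is an original colour-$i$ clique inside $V_1$, or consists of clones of a colour-$1$ clique in $V_i$. In the latter case it has at most $b_i(a_1-1)<a_i$ vertices. A clique of any other colour contains at most one clone of each point, so it comes from an original clique of the same size. Colour $1$ is no longer used, and therefore
$$|V_1|+b_i|V_i|\le r.$$
Dividing by $b_i$ and summing over $i\ge2$ gives
$$0\le r-|V_1|\le r^*-|V_1|=\sum_{i=2}^k|V_i|\le(r-|V_1|)\sum_{i=2}^k\frac1{b_i}.$$
As the last sum is less than $1$, we get $|V_1|=r=r^*$. So the tuple is nice. By~\cite[Theorem 1.7]{LPS}, a nice tuple of cliques satisfies $\nim(n;K_{a_1},\dots,K_{a_k})=t(n,r^*)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cliques}]
Write $r:=r^*$, $s:=s^*$ and $a:=a_k$, and note that $r\ge2$.

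Suppose that $|S|\ge k^rR(a_1,\dots,a_k)$ in Definition~\ref{def-s}. Then for some $c$, the set $S$ contains a colour-$c$ copy of $K_{a_c}$ whose vertices all have the same colour pattern to $[r]$. By (ii), this pattern avoids colour $c$. Giving one of these vertices colour $c$ produces a feasible colouring of $r+1$ points, which is impossible. So $s$ is finite.

\medskip\noindent\textbf{Lower bound.} Take a colouring as in Definition~\ref{def-s} with $|S|=s$. Blow up the points of $[r]$ into almost equal parts of total size $n-s$, and use colour $\xi(i)$ inside the $i$th part. No edge leaving this part has colour $\xi(i)$. So a colour-$c$ copy of $K_{a_c}$ lies inside one part or meets each part at most once. In the second case it lies in $S$, by (ii). Hence there are at least
$$t(n-s,r)+s(n-s)=t(n,r)+sn/r+O(1)$$
NIM-edges.

\medskip\noindent\textbf{Upper bound.} Put $\psi(n):=(1-1/r)n^2/2+sn/r$. We show that every NIM-graph $G$ of order $n$ satisfies $e(G)\le\psi(n)+O(1)$. Deleting a vertex of degree less than $(1-1/r)n-1$ does not decrease $e(G)-\psi(n)$. So we may assume that $\delta(G)\ge(1-1/r)n-1$ and that $n$ is large.

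Fix $\gamma$ with $1/r\gg\gamma$. Say that colour $c$ is \emph{rare} at a vertex if that vertex meets at most $\gamma n$ NIM-edges of colour $c$. We use the following fact, which is immediate from the definition of a NIM-edge:
\begin{equation}\label{eq:few}
\text{every vertex sends fewer than $a$ NIM-edges of colour $c$ to any colour-$c$ clique.}
\end{equation}
By~\eqref{eq:few} and averaging, every colour-$c$ clique of order at least $a/\gamma$ has a vertex at which $c$ is rare. Ramsey's theorem then shows that the set $X$ of vertices with no rare colour has size $O(1)$.

For each $v\notin X$ choose a rare colour $\xi(v)$. Say that a NIM-edge $uv$ \emph{points from $u$ to $v$} if $v\notin X$ and $uv$ has colour $\xi(v)$. At most $\gamma n$ edges point to any vertex. Let $G'$ be the graph on $V(G)\setminus X$ formed by the NIM-edges that point to neither end. Every clique of $G'$, with point colours $\xi$, is feasibly coloured. So $G'$ is $K_{r+1}$-free.

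\begin{claim}\label{cl-parts}
Let $W\subseteq V(G')$ be non-empty with $\delta(G'[W])\ge(1-1/r-4\sqrt\gamma)n$. Then $G'[W]$ is $r$-partite with parts of size at least $n/(2r)$. In each part, and for each colour $c$, the vertices with $\xi=c$ form a colour-$c$ clique.
\end{claim}

\begin{proof}[Proof of Claim.]
Theorem~\ref{thm-AES} gives the partition. By the minimum degree, each part has size $n/r+O(r\sqrt\gamma\,n)$, and each vertex misses $O(r\sqrt\gamma\,n)$ vertices of the other parts; here the implied constants are absolute.

Let $u,v$ lie in the same part, with $\xi(u)=\xi(v)=c$. Greedily choose one vertex from every other part so that all pairs among the $r+1$ vertices, except for $uv$, are in $G'$. Every triangle on these vertices contains a NIM-edge, so they span no forbidden monochromatic clique. If $uv$ did not have colour $c$, they would be feasibly coloured.
\end{proof}

Let $W$ be the set of vertices outside $X$ from which at most $\sqrt\gamma\,n$ edges point. It omits at most $\sqrt\gamma\,n+O(1)$ vertices, so Claim~\ref{cl-parts} applies to it. Thus $W$ splits into at most $rk$ monochromatic cliques. By~\eqref{eq:few}, at most $\sqrt\gamma\,n+O(1)$ edges point from any vertex. Hence Claim~\ref{cl-parts} also applies to the whole of $V(G')$. Let $V_1,\dots,V_r$ be the resulting parts, with sizes $n_1,\dots,n_r$. Using~\eqref{eq:few} once more, we get that
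\begin{equation}\label{eq:out}
\text{at most $rka$ edges point from any vertex.}
\end{equation}

Let $M$ be the number of pairs between distinct parts that are not in $G$, and let $m(u)$ count those containing $u$. For $v\in V_i$, let $Q(v)$ be the set of vertices of $V_i\cup X$ joined to $v$ by a NIM-edge that does not point to $v$. If $u\in Q(v)\setminus X$, then $vu$ points to $u$. So $|Q(v)|=O(1)$, and each $u\notin X$ lies in at most $\gamma n$ of the sets $Q(v)$.

A NIM-edge inside a part that points to both of its ends lies in one of the cliques of Claim~\ref{cl-parts}, and this clique must have fewer than $a$ vertices. So there are $O(1)$ such edges. Together with~\eqref{eq:out} for the vertices of $X$, this gives
\begin{equation}\label{eq:count}
e(G)\le\sum_{i<j}n_in_j-M+\sum_{i=1}^r n_iy_i+O(1),\qquad\text{where }\ y_i:=\frac1{n_i}\sum_{v\in V_i}|Q(v)|=O(1).
\end{equation}

Choose $v_i\in V_i$, $i\in[r]$, uniformly and independently. Let $\Phi$ count the triples $(i,j,u)$ such that $i\ne j$, $u\in Q(v_i)\setminus X$, and $uv_j$ either is not in $G$ or points to $v_j$. Let $S$ be the set of vertices joined to each $v_j$ by a NIM-edge not pointing to $v_j$. Each vertex of $X\setminus S$ lies in at most $r-1$ of the sets $Q(v_i)$, so
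$$\sum_{i=1}^r|Q(v_i)|\le(r-1)|X|+|S|+\Phi .$$
If $v_1,\dots,v_r$ form a clique in $G'$, then together with $S$ they satisfy the conditions of Definition~\ref{def-s}, and so $|S|\le s$. By~\eqref{eq:out}, they fail to form such a clique with probability $O((M+n)/n^2)$. In that event we use $\sum_i|Q(v_i)|=O(1)$. Also,
$$\mathbb E\,\Phi\le\left(\frac{2r}n\right)^2\sum_{u\notin X}\big|\{v:u\in Q(v)\}\big|\,\big(m(u)+rka\big)\le\frac{8r^2\gamma M}n+O\!\left(\frac1n\right).$$
Taking expectations, and using that $n$ is large, we obtain
\begin{equation}\label{eq:y}
\sum_{i=1}^ry_i\le(r-1)|X|+s+\frac{9r^2\gamma M}n+O\!\left(\frac1n\right).
\end{equation}

Write $n':=n-|X|$ and $n_i=n'/r+x_i$. By~\eqref{eq:count} and~\eqref{eq:y},
\begin{align*}
e(G)&\le\left(1-\frac1r\right)\frac{n'^2}2+\frac{n'}r\sum_{i=1}^ry_i+\sum_{i=1}^r\left(x_iy_i-\frac{x_i^2}2\right)-M+O(1)\\
&\le\left(1-\frac1r\right)\frac{n'^2+2n'|X|}2+\frac{sn}r-(1-9r\gamma)M+O(1)\ \le\ \psi(n)+O(1).
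\end{align*}
As $t(n,r)=(1-1/r)n^2/2+O(1)$, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec-concluding}

\begin{itemize}
\item Conjecture~\ref{conj} for five triangles implies $R(3,3,3,3)\ge52$. The bounds known to us are $51\le R(3,3,3,3)\le60$, due to Chung~\cite{Chung} and Tatarevic~\cite{Tat}.

To see the implication, recall Chung's colouring of $K_{50}$ with colours $\Z_3\cup\{4\}$. Start with a colouring of $K_{16}$ in colours $\alpha,\beta,4$ with no monochromatic triangle, and take three copies of its vertex set, indexed by $\Z_3$. Inside copy $i$, replace $\alpha,\beta,4$ by $i+1,i+2,4$. Between copies $i$ and $i+1$, replace them by $i+1,i,4$, and join corresponding vertices in colour $i+2$. Add two vertices $u,v$, joined to copy $i$ in colour $i$ and to each other in colour $4$. There is no monochromatic triangle.

Now give $uv$ a fifth colour, give the points $u$ and $v$ colour $4$, and give all other points the fifth colour. This is a feasible colouring of $50$ points with two point colours. If the tuple is nice, then $R(3,3,3,3)-1=r^*>50$.

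\item If a tuple of cliques is nice, then $s^*=0$. Indeed, giving a point of $S$ the common point colour would produce a feasible colouring of $r^*+1$ points. We do not know whether $s^*=0$ for every tuple of cliques, and we have not determined the bounded term in Theorem~\ref{thm-cliques}.

\item The proof of Theorem~\ref{thm-main} relies on $H$ being non-bipartite. Is it decidable whether a given bipartite graph satisfies~\eqref{eq:KS}?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AES} B.~Andr\'asfai, P.~Erd\H os and V.~T.~S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.
\bibitem{Chung} F.~R.~K.~Chung, On the Ramsey numbers $N(3,3,\dots,3;2)$, \emph{Discrete Math.} 5 (1973), 317--321.
\bibitem{Csoka} E.~Cs\'oka, An undecidability result on limits of sparse graphs, arXiv:1108.4995.
\bibitem{Erdos} P.~Erd\H os, Some recent problems and results in graph theory, \emph{Discrete Math.} 164 (1997), 81--85.
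\bibitem{GK} Yu.~Sh.~Gurevich and I.~O.~Koryakov, Remarks on Berger's paper on the domino problem, \emph{Siberian Math. J.} 13 (1972), 319--321.
\bibitem{HN} H.~Hatami and S.~Norine, Undecidability of linear inequalities in graph homomorphism densities, \emph{J. Amer. Math. Soc.} 24 (2011), 547--565.
\bibitem{KS} P.~Keevash and B.~Sudakov, On the number of edges not covered by monochromatic copies of a fixed graph, \emph{J. Combin. Theory Ser. B} 90 (2004), 41--53.
\bibitem{LL} H.~Li and X.~Liu, Turing universality, computability, and incompleteness in hypergraph Tur\'an theory, arXiv:2609.04295.
\bibitem{LPS} H.~Liu, O.~Pikhurko and M.~Sharifzadeh, Edges not in any monochromatic copy of a fixed graph, arXiv:1705.01997.
\bibitem{Ma} J.~Ma, On edges not in monochromatic copies of a fixed bipartite graph, arXiv:1605.09141.
\bibitem{Sim} M.~Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
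\bibitem{Tat} M.~Tatarevic, An upper bound of 60 for the Ramsey number $R(3,3,3,3)$, arXiv:2610.36648.
\bibitem{Yuan} L.-T.~Yuan, Extremal graphs for edge blow-up of graphs, arXiv:1908.02025.
\bibitem{Zhu} X.~Zhu, E.~Gy\H ori, Z.~He, Z.~Lv, N.~Salia, C.~Tompkins and K.~Varga, Edges not covered by monochromatic bipartite graphs, arXiv:2210.11037.
\end{thebibliography}
\end{document}
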